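\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}
\renewcommand{\paragraph}{\subsubsection*}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
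\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\eow}{{\dashv}}
\newcommand{\lb}{\mathtt{[}}
\newcommand{\rb}{\mathtt{]}}
\newcommand{\pad}{\operatorname{pad}}
\newcommand{\simu}{\operatorname{sim}}
\newcommand{\EXPSPACE}{\textsf{EXPSPACE}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\ACK}{\textsf{ACKERMANN}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\begin{document}
\title[Words Rejected by Boundedly Ambiguous VASS]{On the Length of Words Rejected by\\Boundedly Ambiguous Vector Addition Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Czerwi\'nski, Figueira, and Hofman (CONCUR 2020) proved that
universality is \EXPSPACE-complete for unambiguous vector addition
systems with states (VASS). For systems with up to $k\geq2$ accepting
runs per word, the known upper bound is Ackermannian and comes from the
inclusion algorithm of Czerwi\'nski and Hofman (CONCUR 2022).

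We close this gap. A non-universal $k$-ambiguous $d$-dimensional VASS
of unary size~$n$ rejects a word of length $n^{2^{O(kd)}}$, and
universality is \EXPSPACE-complete for every~$k$, also when $k$ is
given in unary with the input. If the ambiguity is merely promised to
be bounded, the problem becomes \ACK-hard.

We also determine the complexity of deciding whether the language is
regular. Here the second run does matter: the problem is
\EXPSPACE-complete for $k=1$ and \ACK-complete for every $k\geq2$.
\end{abstract}
\maketitle

\section{Introduction}

\paragraph{Vector Addition Systems with States\nopunct} (VASS) are
finite automata with counters that must remain non-negative and cannot
be tested for zero. When they accept by final state, their emptiness
problem is the coverability problem, which is
\EXPSPACE-complete~\cite{lipton,rackoff}.

Questions about the words that a VASS \emph{rejects} are much harder.
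They do not reduce to emptiness by complementation, since the
complement of a non-regular VASS language is never a VASS
language~\cite{wsts}. Universality is \ACK-hard with a single
counter~\cite{ht}, and regularity is undecidable~\cite{jem}.

\paragraph{Ambiguity.} A classical way to make such questions easier
is to limit the number of accepting runs. A machine is
\emph{$k$-ambiguous} if no word has more than~$k$ of them. For finite
automata, Stearns and Hunt~\cite{sh} showed that any fixed~$k$ brings
universality down from \PSPACE{} to polynomial time. For VASS,
Czerwi\'nski, Figueira, and Hofman~\cite{cfh} showed that universality
is \EXPSPACE-complete when $k=1$. Their argument exploits a property
specific to that case: in a universal unambiguous system, the
configurations reached after a given prefix accept languages that
partition the set of all words.

\paragraph{More Than One Run.} Czerwi\'nski and Hofman~\cite{ch} later
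proved that, for every~$k$, the inclusion of a VASS language in that of
a $k$-ambiguous VASS is decidable in Ackermannian time, by a reduction
to VASS reachability. This is optimal for inclusion, which they show
to be \ACK-hard even for deterministic systems. To our knowledge it is
also the best published upper bound for universality when $k\geq2$,
which leaves that problem between \EXPSPACE{} and \ACK.

Two obstacles stand in the way of an \EXPSPACE{} bound. A rejected
word has to drive \emph{every} potential run below zero, and pumping a
factor in order to defeat one run may revive another. Moreover, one has
to certify that no potential run was overlooked. These runs are
described by a nondeterministic automaton of doubly exponential size,
and determinising it would cost a third exponential.

\paragraph{Thin Runs and Counting.} The first obstacle disappears when
words are read from right to left: the failure of a run then becomes a
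coverability condition on a single counter. For the second, the
absence of further runs amounts to the non-vanishing of a rational
series of moderate dimension. We therefore need short covering runs
\emph{of non-zero weight}. Without weights, Rackoff's
bound~\cite{rackoff} was sharpened by K\"unnemann et al.~\cite{kmssw}
by counting \emph{thin} vectors, and Schmitz and Sch\"utze~\cite{ss}
proved the sharper bound for the backward coverability algorithm, hence
uniformly in the source configuration. We show that this uniform bound
extends to weighted runs, where the dimension of the series simply
multiplies the number of states.

\paragraph{Contributions.} Our main result, in \S\ref{sec-main}, is
that a $k$-ambiguous $d$-dimensional VASS that misses a word of a given
regular language misses one of length $n^{2^{O(kd)}}$, where $n$ is the
unary size of the input (see Theorem~\ref{th-main}).

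We deduce in \S\ref{sec-univ} that universality, inclusion of a regular
language, and equality with a regular language are \EXPSPACE-complete
for every~$k$ (see Corollary~\ref{cor-univ}).

In \S\ref{sec-reg} we characterise the $k$-ambiguous VASS whose
language is regular. The resulting decision problem is
\EXPSPACE-complete for $k=1$ and \ACK-complete for every $k\geq2$ (see
Theorem~\ref{th-reg}).

Finally, \S\ref{sec-lower} shows that our bounds have to depend on~$k$.
Universality is \ACK-hard for VASS that are only known to be
$k$-ambiguous for some~$k$ (see Theorem~\ref{th-lower}).

\section{Vector Addition Systems and Rational Series}\label{sec-prelim}

This section fixes the model and collects the standard tools used
later.

\paragraph{Systems and Runs.} A \emph{VASS} $\cV$ of dimension~$d$ has
a finite alphabet~$\Sigma$, a finite set~$Q$ of states, some of which
are final, a finite set~$T$ of transitions, and an initial
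configuration $(q_0,\vec u_0)\in Q\times\N^d$. Each transition~$t$ has
a source, a target, a label in $\Sigma\cup\{\eps\}$, and an
\emph{effect} $\Delta(t)\in\Z^d$. A \emph{path} is a sequence of
consecutive transitions. Its label is the concatenation of their
labels, and its effect is the sum of their effects.

A path starting in~$q$ is a \emph{run} from $(q,\vec u)$ if
$\vec u+\Delta(\pi)\geq\vec0$ for all its prefixes~$\pi$. We also allow
entries of~$\vec u$ to be~$\omega$, with $\omega+z=\omega>z$ for all
$z\in\Z$. A run is \emph{accepting} if it starts from the initial
configuration and ends in a final state. The language $\cL(\cV)$ is the
set of labels of accepting runs, and $\cV$ is \emph{universal} if
$\cL(\cV)=\Sigma^*$.

The \emph{size} of~$\cV$ is the least $n\geq2$ that bounds $|\Sigma|$,
$|Q|$, $|T|$, $d$, and the absolute values of the entries of $\vec u_0$
and of the effects. It is at most linear in the length of a unary
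encoding of~$\cV$, and at most exponential in that of a binary one. We
assume $d\geq1$ for the systems given as input.

\paragraph{Ambiguity.} For $k\geq1$, a VASS is \emph{$k$-ambiguous} if
every word labels at most $k$ accepting runs. It is \emph{boundedly
ambiguous} if it is $k$-ambiguous for some~$k$.

\begin{example}\label{ex-two}
Take one counter with initial value~$1$, and $\eps$-transitions from a
non-final initial state to two final states $q_1$ and~$q_2$. State
$q_1$ has an $a$-loop of effect $+2$ and a $b$-loop of effect~$-1$.
State $q_2$ has an $a$-loop of effect $-1$ and a $b$-loop of
effect~$+2$. This VASS is $2$-ambiguous. It rejects $a^2b^6$: the path
through~$q_2$ fails on the second letter, and the path through~$q_1$ on
the last.
\end{example}

\paragraph{Rational Series.} A \emph{representation} of dimension~$D$
of a function $f\colon\Sigma^*\to\Q$ consists of a row vector~$\alpha$,
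a morphism $\nu\colon\Sigma^*\to\Q^{D\times D}$, and a column
vector~$\beta$ such that $f(w)=\alpha\nu(w)\beta$ for all~$w$. The
number of accepting paths in an $\eps$-free automaton with $D$ states
has a representation of dimension~$D$, and constants have one of
dimension~$1$. If $f$ and $f'$ have representations of dimensions $D$
and~$D'$, then direct sums and Kronecker products give representations
of $f-f'$ and of the pointwise product $ff'$, of dimensions $D+D'$
and~$DD'$.

\paragraph{Ackermannian Complexity.} We use two standard families of
monotone functions, where superscripts denote iteration:
\begin{align*}
A_0(x)&=2x, & A_{i+1}(x)&=A_i^{x}(1),\\
F_0(x)&=x+1, & F_{i+1}(x)&=F_i^{x+1}(x).
\end{align*}
The class \ACK{} consists of the problems decidable in time $A_i(i)$,
or equivalently $F_i(i)$, with $i$ primitive recursive in the input
length~\cite{schmitz}. It is the same for Turing machines and Minsky
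machines, and it is closed under complement. Hardness refers to
primitive recursive reductions.

Our lower bounds limit the length of runs by means of the usual weak
computers for these functions, which go back to Mayr and
Meyer~\cite{mm}.

\begin{fact}\label{fc-fuel}
Given~$j$, one can build in elementary time a VASS $\cF_j$ that has
finitely many runs from its initial configuration, one of which has
length at least~$F_j(j)$.
\end{fact}
\begin{proof}
Let the program $P_0$ increment a counter~$x$. Let $P_{i+1}$ increment
a counter~$c_i$ and then perform three loops in turn, each repeated any
number of times. The first decrements $x$ and increments $x'$
and~$c_i$; the second decrements $x'$ and increments~$x$; the third
decrements $c_i$ and executes~$P_i$. Each loop decrements a counter
that its body never increments. Hence all executions are finite, and
by K\H onig's Lemma there are finitely many from any configuration.
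Repeating every loop as often as possible turns $x$ into $F_i(x)$
in~$P_i$, if the other counters start at zero. Let $\cF_j$ start from
zero, increment $x$ exactly $j$ times, and execute~$P_j$.
\end{proof}

\section{Main Result}\label{sec-main}

We first bound the length of runs of non-zero weight
(\S\ref{sec-thin}). The bound is then used twice: without weights, to
obtain a finite automaton that describes the potential runs of a
$k$-ambiguous VASS (\S\ref{sec-cand}), and with weights, to find a
short word on which all these runs fail (\S\ref{sec-short}).

\subsection{Thinness in Weighted Systems}\label{sec-thin}

Fix positive integers $s$, $c$, and~$D$. A \emph{weighted VASS} with
parameters $(s,c,D)$ is a VASS with at most $s$ states and with effects
whose entries lie in $[-c,c]$, equipped with a matrix
$\mu(t)\in\Q^{D\times D}$ for each transition~$t$ and a column vector
$\beta_q\in\Q^D$ for each state~$q$. Given a row vector
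$\alpha\in\Q^D$, a \emph{witness} from $(q,\vec u,\alpha)$ is a run
$t_1\cdots t_\ell$ from $(q,\vec u)$ to some state~$q'$ such that
\[
\alpha\,\mu(t_1)\cdots\mu(t_\ell)\,\beta_{q'}\neq0 .
\]
Define $L_0=sD$ and, for $i\geq1$,
\begin{equation}\label{eq-NL}
N_i=c\,L_{i-1},\qquad L_i=L_{i-1}+sD\cdot i!\cdot N_1\cdots N_i .
\end{equation}
The next definition is that of~\cite{kmssw}, with these thresholds.

\begin{definition}[Thin vector]
A vector of $\N^e$ is \emph{thin} if, for every $1\leq j\leq e$, its
$j$th smallest entry is less than~$N_j$.
\end{definition}

There are at most $e!\cdot N_1\cdots N_e$ thin vectors in~$\N^e$.

\begin{lemma}[Short witnesses]\label{lem-thin}
Consider a weighted VASS of dimension~$e$ with parameters $(s,c,D)$,
and let $\vec u\in\N^e$. If there is a witness from
$(q,\vec u,\alpha)$, then there is one of length at most~$L_e$.
Moreover, $L_e\leq(2sDce)^{3^e}$ when $e\geq1$.
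\end{lemma}

The proof follows the induction of~\cite{kmssw}. The difference is that
deleting a loop can make the weight vanish, so a shortest witness may
repeat configurations. A linear dependence argument in the style of
Sch\"utzenberger~\cite{schutz} limits the repetitions.

\begin{claim}\label{cl-repeat}
A shortest witness from $(q,\vec u,\alpha)$ visits each configuration
at most $D$ times.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl-repeat}]
Suppose that $t_1\cdots t_\ell$ visits the same configuration at
positions $p_0<\dots<p_D$, and let
$\alpha_i=\alpha\mu(t_1)\cdots\mu(t_{p_i})$. These $D+1$ vectors are
linearly dependent, so some $\alpha_j$ lies in the span of the
$\alpha_i$ with $i<j$. Let
$\gamma=\mu(t_{p_j+1})\cdots\mu(t_\ell)\beta_{q'}$, where $q'$ is the
last state. As $\alpha_j\gamma\neq0$, we have $\alpha_i\gamma\neq0$ for
some $i<j$. Deleting the factor between positions $p_i$ and~$p_j$
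leaves a shorter witness.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-thin}]
We argue by induction on~$e$, for all systems with the given parameters
and all triples $(q,\vec u,\alpha)$. Take a shortest witness. By
Claim~\ref{cl-repeat}, at most $sD\cdot e!\cdot N_1\cdots N_e$ of its
positions carry a thin vector. If all its positions do, then its length
is at most~$L_e$. This covers the case $e=0$.

Otherwise, let $p$ be the first position whose vector $\vec v$ is not
thin, counting from~$0$, so that
$p\leq sD\cdot e!\cdot N_1\cdots N_e$. Let $q_p$ be the state at this
position and $\alpha_p=\alpha\mu(t_1)\cdots\mu(t_p)$. For some $j\leq
e$, there is a set $J$ of $j-1$ coordinates such that all the entries
of~$\vec v$ outside~$J$ are at least~$N_j$.

Project the system onto~$J$. The rest of our run is a witness from
$(q_p,\vec v|_J,\alpha_p)$ in the projection, so by induction there is
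such a witness of length at most~$L_{j-1}$. Along it, no coordinate
outside~$J$ loses more than $cL_{j-1}=N_j$. It is therefore a witness
from $(q_p,\vec v,\alpha_p)$ in the original system. Together with the
first $p$ transitions, it forms a witness of length at most
$p+L_{e-1}\leq L_e$.

For the estimate, let $R=2sDce$. Then $L_0\leq R$, and \eqref{eq-NL}
gives, for $1\leq i\leq e$,
\[
L_i\leq 2sD\,(ec)^i\,L_0\cdots L_{i-1}\leq R^i\,L_0\cdots L_{i-1}.
\]
By induction, $L_i\leq R^{\,i+(3^i-1)/2}\leq R^{3^i}$.
\end{proof}

\begin{remark}[No weights]\label{rk-plain}
Take $D=1$, $\alpha=\mu(t)=1$, and $\beta_q=1$ or~$0$ according to
whether $q$ is final. The lemma then bounds the length of a shortest
run to a final state, independently of the source configuration. This
is the known case~\cite{kmssw,ss}.
\end{remark}

\subsection{Candidate Runs}\label{sec-cand}

Fix a $k$-ambiguous VASS $\cV$ of dimension~$d$ and size~$n$. Let
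$r=k+1$ and
\begin{equation}\label{eq-BS}
s_0=(2n)^r2^{r^2},\qquad B=n\,(2s_0nrd)^{3^{rd}},\qquad S=n(B+2)^d .
\end{equation}
Both $B$ and $S$ are in $n^{2^{O(kd)}}$.

Write $\lceil\vec u\rceil$ for the vector obtained from~$\vec u$ by
replacing every entry larger than~$B$ with~$\omega$. Let $\cA$ be the
finite automaton with states $Q\times\{0,\dots,B,\omega\}^d$ and
initial state $(q_0,\lceil\vec u_0\rceil)$, in which a transition $t$
of~$\cV$ from $q$ to~$q'$ leads from $(q,\vec u)$ to
$(q',\lceil\vec u+\Delta(t)\rceil)$ whenever
$\vec u+\Delta(t)\geq\vec0$. Labels and final states are inherited
from~$\cV$. This automaton has at most $S$ states.

A \emph{candidate} for a word~$w$ is an accepting run of~$\cA$
labelled~$w$. It is determined by its underlying path in~$\cV$, and we
identify the two. A candidate is \emph{valid} if it is a run of~$\cV$
from the initial configuration. Since $\cA$ stores each counter either
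exactly or as~$\omega$, every accepting run of~$\cV$ is a candidate.
Thus $w\in\cL(\cV)$ if and only if $w$ has a valid candidate.

The observation that forgetting large counter values does not increase
the ambiguity comes from the work of Czerwi\'nski and Hofman~\cite{ch};
see also~\cite{cfh} for $k=1$. We include a proof for the threshold
in~\eqref{eq-BS}.

\begin{lemma}[Few candidates]\label{lem-cand}
Every word has at most $k$ candidates, and no candidate contains $S$
consecutive $\eps$-transitions.
\end{lemma}
\begin{proof}
Build a VASS $\cP$ of dimension $rd$ that runs $r$ copies of~$\cV$. In
one step, either all the copies read the same letter, or some fire an
$\eps$-transition while the others wait. A copy that has waited must
keep waiting until the next letter. A state of~$\cP$ records the $r$
states, the waiting copies, and the pairs of copies that have already
acted differently at some step. It is final if the $r$ states are final
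and all pairs have been recorded. There are at most $s_0$ states. By
the rule on waiting, two copies that follow the same path act in the
same way at every step. An accepting run of~$\cP$ would thus yield $r$
distinct accepting runs of~$\cV$ on one word, so $\cP$ has none.

Call a configuration $(p,\vec v)$ of~$\cP$, possibly with $\omega$
entries, \emph{live} if some run from it reaches a final state. We
claim that $(p,\vec v)$ is live if and only if $(p,\min(\vec v,B))$ is,
the minimum being taken entrywise. One direction holds by
monotonicity. For the other, a live configuration stays live when its
$\omega$ entries are replaced by large enough integers. By
Remark~\ref{rk-plain}, it then reaches a final state in at most $B/n$
steps. No counter loses more than $B$ along that run, which proves the
claim. In particular, $(p,\vec v)$ is live if and only if
$(p,\lceil\vec v\rceil)$ is.

Now suppose that some word has $r$ distinct candidates. They combine
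into a path $t_1\cdots t_\ell$ of~$\cP$ through states
$p_0,\dots,p_\ell$, with $p_\ell$ final, and into vectors
\[
\vec v_0=\lceil(\vec u_0,\dots,\vec u_0)\rceil,\qquad
\vec v_i=\lceil\vec v_{i-1}+\Delta(t_i)\rceil
\quad\text{with}\quad\vec v_{i-1}+\Delta(t_i)\geq\vec0 .
\]
The configuration $(p_\ell,\vec v_\ell)$ is live. If $(p_i,\vec v_i)$
is live, then so is $(p_i,\vec v_{i-1}+\Delta(t_i))$, and hence so is
$(p_{i-1},\vec v_{i-1})$. It follows that the initial configuration
of~$\cP$ is live, a contradiction.

Finally, $S$ consecutive $\eps$-transitions in a candidate would
contain a cycle of~$\cA$. Repeating this cycle would give infinitely
many candidates for one word.
\end{proof}

\paragraph{Blocks.} We remove the $\eps$-transitions as follows. For
$a\in\Sigma$, an \emph{$a$-block} is a path of~$\cA$ made of fewer than
$S$ $\eps$-transitions followed by one transition labelled~$a$. For a
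fresh end marker~$\eow$, a \emph{$\eow$-block} is a path of fewer than
$S$ $\eps$-transitions, possibly none, that ends in a final state; we
regard it as leading to a new state~$\top$. Let $\hat\cA$ be the
automaton whose transitions are the blocks and whose only final state
is~$\top$. It has at most $S+1$ states, and its accepting paths on
$w\eow$ correspond bijectively to the candidates for~$w$. The effect of
any factor of a block has entries in $[-nS,nS]$.

\subsection{Short Rejected Words}\label{sec-short}

We can now prove the length bound. Finite automata given as input are
nondeterministic and $\eps$-free.

\begin{theorem}[Length of rejected words]\label{th-main}
Let $\cV$ be a $k$-ambiguous VASS of dimension~$d$ and size~$n$, and
let $\cN$ be a finite automaton with $b$ states. If
$\cL(\cN)\setminus\cL(\cV)$ is non-empty, then it contains a word of
length at most $(bn)^{2^{O(kd)}}$.
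\end{theorem}
\begin{proof}
Let $f(w)$ be the number of candidates for~$w$. Fix
$w_0\in\cL(\cN)\setminus\cL(\cV)$, let $j=f(w_0)$, and set
\[
g(w)=\prod_{j<i\leq k}\bigl(i-f(w)\bigr).
\]
By Lemma~\ref{lem-cand}, $g(w)\neq0$ if and only if $f(w)\leq j$. As
$f$ counts paths in~$\hat\cA$, we can write
$g(w)=\alpha\,\nu(w\eow)\,\beta$ for a representation of dimension
$D\leq(S+2)^k$. Add a state to~$\cN$ so that it accepts
$\cL(\cN)\eow$ with a single final state.

We build a weighted VASS $\cW$ with counters $x_1,\dots,x_k$, of which
only the first $j$ are used. Starting from the final states, with all
counters at zero, it guesses a word from right to left, together with a
path of~$\cN$ and $j$ paths of~$\hat\cA$ on that word. Its state
records the current states of these paths, the pairs among the $j$
paths that have already used different blocks, and a \emph{mode}
$m_h\in\{0,\dots,d\}$ for each $1\leq h\leq j$, initially~$0$. When the
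$h$th path is extended by a block~$\pi$, the counter $x_h$ is updated
as follows.
\begin{itemize}
\item If $m_h=0$, then $\cW$ may leave $m_h$ and $x_h$ unchanged. It
  may instead set $m_h$ to some $m\geq1$ and add
  $-\min_{\pi'}\Delta(\pi')(m)$ to~$x_h$, where $\pi'$ ranges over the
  prefixes of~$\pi$.
\item If $m_h\geq1$, then $\cW$ adds $-\Delta(\pi)(m_h)$ to~$x_h$.
\end{itemize}
When all the paths are in initial states, all pairs have been recorded,
and all modes are non-zero, a last transition subtracts
$\vec u_0(m_h)+1$ from each~$x_h$ and enters a state~$\mathit{done}$.

A step that guesses the letter~$a$ carries the transposed matrix
$\nu(a)^{\mathsf T}$, and the last transition carries the identity. The
initial row vector is~$\beta^{\mathsf T}$. The column vector
of~$\mathit{done}$ is~$\alpha^{\mathsf T}$, and those of the other
states are zero. Hence the witnesses are the runs that reach
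$\mathit{done}$ after guessing a word $w\eow$ with $g(w)\neq0$.

\begin{claim}\label{cl-W}
The system $\cW$ has a witness, and every witness guesses a word
$w\eow$ with $w\in\cL(\cN)\setminus\cL(\cV)$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl-W}]
Guess $w_0\eow$, an accepting path of~$\cN$, and the $j$ candidates
for~$w_0$, all of which are invalid. Evaluate the counters of~$\cV$
in~$\Z$ along the $h$th candidate. Consider the first block in which
some coordinate~$m$ becomes negative, and let $y<0$ be the least value
of that coordinate within the block. Set the mode to~$m$ on this block.
At its start, and at every block boundary further left, $x_h$ then
equals $v-y$, where $v\geq0$ is the value of coordinate~$m$ at that
boundary. So $x_h$ stays non-negative and ends at
$\vec u_0(m)-y\geq\vec u_0(m)+1$. The last transition is enabled, and
$g(w_0)\neq0$.

Conversely, a witness guesses some $w\in\cL(\cN)$ and $j$ distinct
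candidates for~$w$. Before the last transition, $-x_h$ is the effect on
coordinate~$m_h$ of a prefix of the $h$th candidate. Since
$x_h>\vec u_0(m_h)$, this candidate is invalid. Since $g(w)\neq0$,
there is no other candidate, and $w\notin\cL(\cV)$.
\end{proof}

The system $\cW$ has dimension~$k$ and parameters $(s,nS,D)$, where
\[
s=(b+1)(S+1)^k(d+1)^k2^{k^2}+1 .
\]
By Lemma~\ref{lem-thin}, it has a witness of length at most
$(2sDnSk)^{3^k}$. By~\eqref{eq-BS}, this is in $(bn)^{2^{O(kd)}}$.
\end{proof}

\begin{example}
In Example~\ref{ex-two}, read $a^2b^6$ from right to left and apply the
counter updates above. For the path through~$q_1$, the counter takes
the values $1,2,3,4,5,6,4,2$. For the path through~$q_2$, it stays
at~$0$ during $b^6$ and then takes the values $1,2$. Both counters end
above the initial value~$1$, which certifies both failures.
\end{example}

\section{Applications}\label{sec-apps}

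We now turn to decision problems. Universality is treated in
\S\ref{sec-univ} and regularity in \S\ref{sec-reg}. In
\S\ref{sec-lower} we examine what happens when no bound on the
ambiguity is supplied. Unless stated otherwise, VASS are encoded in
binary.

\subsection{Universality and Regular Inclusion}\label{sec-univ}

Universality is the case $\cL(\cN)=\Sigma^*$ of the following problem.

\begin{problem}[Regular inclusion]\hfill
\begin{description}
\item[input] an integer $k\geq1$ in unary, a $k$-ambiguous VASS~$\cV$,
  and a finite automaton~$\cN$
\item[question] is $\cL(\cN)\subseteq\cL(\cV)$?
\end{description}
\end{problem}

Guessing the word of Theorem~\ref{th-main} letter by letter is not
enough, because the set of configurations reached by a prefix may be
too large to store. We count runs instead, as Stearns and
Hunt~\cite{sh} do for finite automata.

\begin{theorem}\label{th-space}
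With the notation of Theorem~\ref{th-main}, regular inclusion is
decidable in space $2^{O(kd)}\log^2(bn)$.
\end{theorem}
\begin{proof}
Let $\ell$ be the bound of Theorem~\ref{th-main}. Let $r_\cV(w)$ and
$r_\cN(w)$ be the numbers of accepting runs of $\cV$ and~$\cN$ on~$w$.
The function
\[
h(w)=r_\cN(w)\prod_{1\leq i\leq k}\bigl(i-r_\cV(w)\bigr)
\]
is positive on $\cL(\cN)\setminus\cL(\cV)$ and zero elsewhere. The
inclusion therefore holds if and only if $\sum_{|w|\leq\ell}h(w)=0$.

By Lemma~\ref{lem-cand}, an accepting run on a word of length at
most~$\ell$ has at most $(\ell+1)S$ transitions, so its counters never
exceed $C=n+n(\ell+1)S$. There are at most $X=n(C+1)^d$ configurations
within this bound. For $a\in\Sigma\cup\{\eps\}$, let $M_a$ be the
matrix that counts the $a$-labelled transitions between them, and let
$E=\sum_{i<S}M_\eps^{\,i}$. If $\iota$ and $\eta$ are the
characteristic vectors of the initial configuration and of the
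configurations with a final state, then
\[
r_\cV(a_1\cdots a_m)=\iota\,E\,(M_{a_1}E)\cdots(M_{a_m}E)\,\eta
\qquad\text{for all }m\leq\ell .
\]
We obtain an integer representation $(\alpha,\nu,\beta)$ of dimension
at most $b(X+1)^k$ that agrees with~$h$ on words of length at
most~$\ell$, and
\[
\sum_{|w|\leq\ell}h(w)=
\sum_{0\leq m\leq\ell}\alpha\Bigl(\sum_{a\in\Sigma}\nu(a)\Bigr)^{m}\beta .
\]

All the dimensions, exponents, and bit lengths involved are at most
some $Y$ in $(bn)^{2^{O(kd)}}$, and the entries of the $M_a$ can be
computed on demand in space $O(\log Y)$. The rest of the computation
has a constant number of stages, each consisting of iterated sums,
iterated products, or powers of integer matrices. These operations are
in uniform $\mathsf{NC}^2$~\cite{cook}, so the whole computation takes
space $O(\log^2Y)$~\cite{borodin}.
\end{proof}

\begin{corollary}\label{cor-univ}
For $k$-ambiguous VASS, universality, regular inclusion, and equality
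with the language of a finite automaton are \EXPSPACE-complete. This
holds for each fixed~$k$, and also when $k$ is given in unary. For each
fixed $k$ and fixed $d\geq2$, universality and regular inclusion are
\PSPACE-complete.
\end{corollary}
\begin{proof}
Universality of unambiguous VASS is \EXPSPACE-hard, and \PSPACE-hard in
each dimension $d\geq2$~\cite{cfh}. This gives all the lower bounds.

As $\log n$ is at most linear in the input length,
Theorem~\ref{th-space} gives the upper bounds for universality and
regular inclusion. For equality, we also have to check that
$\cL(\cV)\subseteq\cL(\cN)$. This fails exactly when the product
of~$\cV$ with a deterministic automaton for the complement of
$\cL(\cN)$ has an accepting run. The product has at most $n2^b$ states.
By Remark~\ref{rk-plain}, it suffices to guess a run of doubly
exponential length, which takes exponential space.
\end{proof}

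\begin{remark}[The parameter $k$]
The promise can itself be checked in exponential space, since $\cV$ is
$k$-ambiguous exactly when the system $\cP$ of Lemma~\ref{lem-cand} has
no accepting run. If $k$ is written in binary, Theorem~\ref{th-space}
gives doubly exponential space; we do not know whether this is optimal.
\end{remark}

\subsection{Regularity}\label{sec-reg}

\begin{problem}[Regularity of $k$-ambiguous VASS]\hfill
\begin{description}
\item[input] a $k$-ambiguous VASS $\cV$
\item[question] is $\cL(\cV)$ regular?
\end{description}
\end{problem}

\subsubsection{Bounded Drops}

The \emph{drop} of a path is the largest value of $-\Delta(\pi)(m)$
over its factors~$\pi$ and the coordinates~$m$. For the firing
sequences of an unlabelled Petri net, regularity amounts to a uniform
bound on the drop~\cite{vvn}. With labels, some runs may be redundant,
and the condition has to be imposed on just one run per word.

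\begin{proposition}\label{prop-drop}
The language of a $k$-ambiguous VASS $\cV$ is regular if and only if
there exists $K$ such that every word of $\cL(\cV)$ has an accepting
run of drop at most~$K$.
\end{proposition}

For $1\leq j\leq k$, a \emph{$j$-listing} of a word~$w$ is an
enumeration without repetition of \emph{all} the candidates for~$w$,
assuming that there are exactly~$j$. We write it as a word of length
$|w|+1$ whose letters are $j$-tuples of equally labelled blocks. A
product of $j$ copies of~$\hat\cA$ checks that the components are
distinct candidates, and a product of $j+1$ copies recognises the words
with too many candidates. Hence the $j$-listings form a regular
language, and an automaton for it can be computed in elementary time.

\begin{proof}[Proof of Proposition~\ref{prop-drop}]
For each~$K$, a finite automaton can check that a path has drop at
most~$K$ and, if so, whether it is a run from the initial
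configuration. For each coordinate, it stores the distance
$\delta\leq K$ from the current value to the largest value $v$ seen so
far, together with $\min(v,K)$. The current value is negative exactly
when $\delta>\min(v,K)$. In particular, the labels of the accepting
runs of drop at most~$K$ form a regular language, so the condition is
sufficient.

Conversely, assume that $\cL(\cV)$ is regular. For
$I\subseteq\{1,\dots,j\}$, let $R_{j,I,K}$ be the set of $j$-listings
of words of $\cL(\cV)$ in which every component indexed by~$I$ is
invalid and has drop at most~$K$. These sets are regular. Let
$\sigma(K)$ bound the numbers of states of their minimal automata, over
all $j\leq k$ and all~$I$, and define
\[
K_0=0,\qquad K_{i+1}=K_i+(\sigma(K_i)+2)\,nS .
\]

Suppose that all the valid candidates of some $w\in\cL(\cV)$ have drop
greater than~$K_k$, and take a $j$-listing of~$w$. One of the $k+1$
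intervals $(K_i,K_{i+1}]$ with $0\leq i\leq k$ contains the drop of no
component. Let $I$ index the components of drop at most~$K_i$. They are
invalid, so the listing belongs to $R_{j,I,K_i}$. Consider its run in
the minimal automaton of this language.

For $h\notin I$, the $h$th component has a factor whose effect on some
coordinate is below $-(\sigma(K_i)+2)nS$. After discarding the
incomplete blocks at both ends, the effect is still below
$-\sigma(K_i)nS$. The corresponding part of the automaton's run
decomposes into cycles and a simple path, and the simple path
contributes at least $-\sigma(K_i)nS$. So there is a cycle~$\theta_h$
of the automaton, based at a state visited at some position~$p_h$,
whose $h$th component has negative effect on that coordinate.

Go through the indices $h\notin I$ in order of non-decreasing~$p_h$.
For each, insert at position~$p_h$, after all earlier insertions,
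enough copies of~$\theta_h$ to drive the $h$th component below zero.
Later insertions do not change the prefix on which this happens. The
resulting word is still in $R_{j,I,K_i}$. It is thus a listing of a
word of $\cL(\cV)$, yet all its components are invalid. This is a
contradiction, so $K=K_k$ satisfies the condition.
\end{proof}

\subsubsection{Complexity}

We rely on the following known results.

\begin{fact}\label{fc-known}\hfill
\begin{enumerate}
\item Whether a given counter of a VASS is bounded over the reachable
  configurations is decidable in \EXPSPACE~\cite{demri}.
\item Whether $(q,\vec0)$ is reachable from $(p,\vec0)$ in a VASS is
  \ACK-hard~\cite{co,leroux}. If it is reachable, then it is reachable
  in at most $F_j(j)$ steps, for some $j$ primitive recursive in the
  size of the VASS~\cite{ls}.
\item For VASS that accept by reaching a given configuration, inclusion
  between the closures of their languages under scattered subwords is
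  in \ACK~\cite{ls}. In particular, so is deciding whether such a
  language over one letter is infinite.
\end{enumerate}
\end{fact}

\begin{theorem}\label{th-reg}
Regularity of $k$-ambiguous VASS is \EXPSPACE-complete for $k=1$, and
\ACK-complete for every $k\geq2$.
\end{theorem}
\begin{proof}
\emph{Upper bound for $k=1$.} By Proposition~\ref{prop-drop}, we must
decide whether the drops of the accepting runs are bounded. Add two
counters $z$ and~$z'$ to~$\cV$. The new system guesses a coordinate~$m$
and a factor of the run, along which each transition~$t$ adds
$-\Delta(t)(m)$ to~$z$. From a final state, it may stop the simulation
and transfer tokens from $z$ to~$z'$. Then $z'$ never exceeds the drop
of the simulated accepting run. It can also reach that value: on a
factor realising the drop, every prefix has non-positive effect on
coordinate~$m$, so $z$ stays non-negative. We conclude by applying
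Fact~\ref{fc-known}(1) to~$z'$.

\smallskip
\emph{Upper bound for $k\geq2$.} Call $K$ \emph{attained} if there is a
listing whose first component is valid and in which every component is
invalid or has drop at least~$K$. By Proposition~\ref{prop-drop},
$\cL(\cV)$ is non-regular exactly when infinitely many $K$ are
attained.

We build in elementary time a VASS that accepts
$\{a^K\mid K\text{ is attained}\}$ by reaching zero in a designated
state. It silently guesses a listing and executes the first component
on $d$ counters. For each component it guesses a coordinate~$m$, and
either a prefix or a factor, whose positive and negative contributions
to coordinate~$m$ it sums in two counters. It then reads $a^K$ and
stores one copy of~$K$ per component. Finally, it checks by
simultaneous decrements that each chosen prefix has effect below
$-\vec u_0(m)$ and each chosen factor has effect at most~$-K$, emptying
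all the counters in the process. Fact~\ref{fc-known}(3) applies.

\smallskip
\emph{Lower bounds.} The language $J=\{a^xb^y\mid y\leq x\}$ is not
regular and is accepted by a deterministic VASS. Given a VASS with
distinguished states $p$ and~$q$, label every transition by its own
name. Let $U_1$ be the set of words $\pi\#$ where $\pi$ is a run from
$(p,\vec0)$ to state~$q$. Then $U_1J$ is accepted by a deterministic
VASS, and it is regular if and only if $U_1$ is empty. By Lipton's
lower bound~\cite{lipton}, this proves \EXPSPACE-hardness.

For $k=2$, start from a reachability instance as in
Fact~\ref{fc-known}(2). Synchronise it step by step with the system
$\cF_j$ of Fact~\ref{fc-fuel}, and define $U_1$ for this product, with
no condition on the last state of~$\cF_j$. Now $U_1$ is finite. Let
$U_2\subseteq U_1$ consist of the words $\pi\#$ such that some original
counter is non-zero after~$\pi$. A deterministic VASS accepts~$U_2$: it
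keeps the sum of the original counters in an extra counter, which it
decrements on~$\#$. As in the lower bound for inclusion
of~\cite{ch}, $(q,\vec0)$ is reachable if and only if $U_1\neq U_2$.

The language $U=U_1J\cup U_2\{a,b\}^*$ is accepted by a $2$-ambiguous
VASS. If $U_1=U_2$, then $U=U_2\{a,b\}^*$ is regular. Otherwise, the
left quotient of~$U$ by a word of $U_1\setminus U_2$ is~$J$, and $U$ is
not regular.
\end{proof}

\subsection{Universality under an Unknown Ambiguity Bound}\label{sec-lower}

One might hope for a version of Corollary~\ref{cor-univ} that only
assumes bounded ambiguity. We show that no primitive recursive bound
holds in that case.

The construction forces the input to be one specific, very long word.
In the spirit of Stockmeyer's yardsticks~\cite{stockmeyer}, copies of a
word that has already been enforced serve to measure the next one. Here
they allow zero tests on pairs of complementary counters, as
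in~\cite{lipton}. Related ideas underlie the lower bounds
of~\cite{bmosw,low} for machines with insertion errors.

\subsubsection{Guarding a Word}

\begin{definition}[Guard]
A VASS over $\Gamma\uplus\{\eow\}$ \emph{guards} a word $w\in\Gamma^*$
if it rejects~$\eps$ and, for every prefix $u$ of~$w$ and every
$a\in\Gamma\cup\{\eow\}$, it accepts $ua$ exactly when $ua$ is not a
prefix of~$w\eow$.
\end{definition}

A guard thus accepts at the first deviation from $w\eow$. Nothing is
required of it afterwards.

A \emph{register machine} $\cG$ is an $\eps$-free VASS with initial
vector~$\vec0$, extended with finitely many registers. Given a capacity
$M\geq1$, the registers range over $\{0,\dots,M\}$ and start at~$0$.
The \emph{status} of a register is \emph{empty}, \emph{full}, or
\emph{neither}. A transition may test these statuses and add $-1$, $0$,
or~$1$ to each register, provided that the results stay in range.
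Storing the registers in the state gives an ordinary VASS $\cG[M]$.

For $w=a_1\cdots a_r$, a word~$y$, and brackets $\lb,\rb$ outside the
alphabet of~$w$, let
\[
\pad(w,y)=\lb y\rb\;\lb y\rb\lb y\rb a_1\;\cdots\;
\lb y\rb\lb y\rb a_r\;\lb y\rb\lb y\rb .
\]
This word has length $r+(2r+3)(|y|+2)$.

\begin{lemma}[Removing registers]\label{lem-sim}
From a register machine $\cG$ over $\Gamma\cup\{\eow\}$, one can build
in elementary time an $\eps$-free VASS $\simu(\cG)$ over
$\Gamma\uplus\{\eow,\lb,\rb,\tau\}$ that rejects~$\eps$ and has the
following property for every $M\geq1$. Suppose that $\cG[M]$
guards~$w$. Let $u$ be a prefix of $p=\pad(w,\tau^M)$ and $a$ any
letter.
\begin{enumerate}
\item If $u$ has an unclosed bracket, then $ua$ is rejected.
\item Otherwise, $ua$ is accepted exactly when it is not a prefix
  of~$p\eow$.
\end{enumerate}
\end{lemma}
\begin{proof}
The system has two branches, which both follow the pattern
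\[
\lb\tau^*\rb\,\bigl(\lb\tau^*\rb\lb\tau^*\rb(\Gamma\cup\{\eow\})\bigr)^* .
\]
The first is a finite automaton. It accepts at the first letter that
violates the pattern, provided that no bracket was open before that
letter.

The second branch keeps the state and the counters of~$\cG$, and two
counters $x,\bar x$ for each register. Within the very first brackets,
each $\tau$ increments every~$\bar x$, so that $x+\bar x=M$ afterwards.
At the start of each later pair $\lb\tau^M\rb\lb\tau^M\rb$, it guesses
the status of every register and verifies it as follows.
\begin{itemize}
\item For \emph{empty}, it decrements $\bar x$ on each $\tau$ of the
  first half and increments $\bar x$ on each $\tau$ of the second half.
\item For \emph{full}, it does the same with~$x$.
\item For \emph{neither}, it decrements both counters on the first
  opening bracket and increments both on the second.
\end{itemize}
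Exactly the correct guesses survive, and the counters are restored. On
the next letter, the branch fires a transition of~$\cG$ allowed by
these statuses, updating $x$ and $\bar x$ in opposite directions. It
accepts at that moment if this transition reaches a final state, and at
no other moment.

Item~(1) is immediate. For item~(2), the first branch handles the
letters that violate the pattern. An expected opening bracket continues
$p$ and is accepted by neither branch. In the remaining case,
$a\in\Gamma\cup\{\eow\}$ follows a pair of bracketed factors. The runs
of the second branch on~$u$ then simulate those of $\cG[M]$ on the
corresponding prefix $u'$ of~$w$. So $ua$ is accepted exactly when
$u'a$ is not a prefix of~$w\eow$, that is, when $ua$ is not a prefix
of~$p\eow$.
\end{proof}

Let $\Gamma_0=\{\mathtt a\}$, and obtain $\Gamma_{i+1}$ from $\Gamma_i$
by adding a fresh pair of brackets. For $m\geq1$, we define words
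$w_i(m)\in\Gamma_i^*$ by $w_0(m)=\mathtt a^m$ and $w_{i+1}(m)=y_m$,
where
\begin{equation}\label{eq-y}
y_0=\mathtt a,\qquad y_{h+1}=\pad\bigl(w_i(|y_h|),\,y_h\bigr),
\end{equation}
the padding always using the new brackets of~$\Gamma_{i+1}$.

\begin{lemma}[Long guarded words]\label{lem-long}
Given~$i$, one can build in primitive recursive time a register machine
$\cG_i$ such that $\cG_i[m]$ guards $w_i(m)$ for all $m\geq1$.
Moreover, $A_i(m)\leq|w_i(m)|\leq F_{2i+3}(m)$ for all $i,m\geq1$.
\end{lemma}
\begin{proof}
The machine $\cG_0$ counts the letters in a register. It accepts on
$\mathtt a$ if the register is already full, and on $\eow$ if it is
not.

To define $\cG_{i+1}$, we count only the new pair as brackets. A
\emph{node} of~$y_m$ is either the whole word, which has depth~$0$ and
closing symbol~$\eow$, or the factor between two matching brackets,
whose closing symbol is~$\rb$. A node of depth~$h$ is a copy
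of~$y_{m-h}$.

The machine first reads the input without accepting and keeps the
current depth in a register. On the first input letter, or on a letter
that follows~$\lb$, it may \emph{select} the node that starts there. If
the register is full, it uses its finite control to accept at the first
deviation from $\mathtt a\rb$. Otherwise it runs $\simu(\cG_i)$ on the
following translation of the input.
\begin{itemize}
\item When no bracket is open within the node, the letters of
  $\Gamma_i\cup\{\lb\}$ are unchanged, the closing symbol of the node
  becomes~$\eow$, and the other symbol among $\rb$ and $\eow$
  becomes~$\tau$.
\item Otherwise, the bracket $\rb$ that returns to the level of the
  node is unchanged, and every other letter becomes~$\tau$.
\end{itemize}
For this translation, a flag tells whether the depth relative to the
node is positive, and a second register then holds that depth minus
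one. In both cases, the machine stops once it has read the closing
symbol of the selected node. Neither register overflows on a prefix
of~$y_m$.

Let $u$ be a prefix of~$y_m$ and $a$ a letter. By~\eqref{eq-y}, a node
of depth $h<m$ is translated into $\pad(w_i(M),\tau^M)$ with
$M=|y_{m-h-1}|$, and $\cG_i[M]$ guards $w_i(M)$ by induction. A run
that selects no node, or a node already closed in~$u$, does not
accept~$ua$. By Lemma~\ref{lem-sim}(1), neither does a run that selects
an open node other than the innermost one. Some run that selects the
innermost open node accepts $ua$ if and only if $ua$ is not a prefix
of~$y_m\eow$. This holds by construction at depth~$m$, and by
Lemma~\ref{lem-sim}(2) at smaller depths. Hence $\cG_{i+1}[m]$
guards~$y_m$. Each step of the construction is elementary, so the whole
is primitive recursive in~$i$.

It remains to estimate $f_i(m)=|w_i(m)|$. We have $f_0(m)=m$ and
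\[
f_{i+1}(m)=g_i^m(1),\qquad\text{where}\quad
g_i(x)=f_i(x)+(2f_i(x)+3)(x+2).
\]
From $g_0\geq A_0$ and $g_i\geq f_i$, we get $f_i\geq A_i$ for all
$i\geq1$ by induction. For the upper bound, note that $f_i(x)\geq x$
and $16x^2<F_3(x)$ for all $x\geq1$. If $f_i\leq F_{2i+3}$, which holds
for $i=0$, then
\[
g_i(x)\leq16f_i(x)^2\leq F_3(F_{2i+3}(x))\leq F_{2i+4}(x),
\]
and so $f_{i+1}(m)\leq F_{2i+4}^{m+1}(m)=F_{2i+5}(m)$.
\end{proof}

\subsubsection{The Lower Bound}

A guard may be highly ambiguous. However, it is only needed on a prefix
of bounded length, so we can cut it off with Fact~\ref{fc-fuel}.

\begin{theorem}\label{th-lower}
Universality is \ACK-hard for boundedly ambiguous VASS.
\end{theorem}
\begin{proof}
We reduce from the following \ACK-hard problem: given $i\geq1$ and a
deterministic Minsky machine~$\cM$ that halts from zero counters within
$A_i(i)$ steps, decide whether $\cM$ accepts.

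Let $y=w_i(i)$ and $M=|y|\geq A_i(i)$. Over a fresh alphabet
$\{\mathtt c,\mathsf{yes},\mathsf{no}\}$, let $z$ be
$\mathtt c^M\mathsf{yes}$ if $\cM$ accepts and $\mathtt c^M\mathsf{no}$
otherwise. Build a register machine~$\cG$ that counts the
letters~$\mathtt c$ in one register and simulates one step of~$\cM$ per
letter in further registers, until $\cM$ halts. With capacity~$M$, it
knows at each position which letter of $z\eow$ should come next, and we
let it accept on any other letter. Then $\cG[M]$ guards~$z$.

Let $p=\pad(z,y)$, with fresh brackets. Let $\cH$ be the $\eps$-free
VASS with the following three branches.
\begin{itemize}
\item Run $\simu(\cG)$, reading every letter of $\Gamma_i$ as~$\tau$.
\item Skip to just after some~$\lb$ and run $\cG_i[i]$, reading $\rb$
  as~$\eow$ and stopping after it.
\item Accept on a letter outside $\Gamma_i\cup\{\rb\}$ that is read
  while a bracket is open.
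\end{itemize}
After a prefix of~$p$, the first branch detects exactly the deviations
that occur outside brackets, by Lemma~\ref{lem-sim}. The other two
detect exactly those that occur inside, by Lemma~\ref{lem-long}. Thus
$\cH$ guards~$p$. Moreover, for $j=2i+4$,
\[
|p|+1\leq16(M+1)^2+1\leq F_3(M+1)\leq F_{2i+3}^{3}(i)\leq F_j(j).
\]

Let $\cH'$ be the product of $\cH$ with~$\cF_j$, in which $\cF_j$ makes
one step per letter and acceptance is decided by~$\cH$. It has finitely
many runs, and it agrees with $\cH$ on all words of length at most
$|p|+1$. Remove $\eow$ from the alphabet, and let $\cV$ be the union of
two systems. The first is a deterministic automaton for the words that
do not contain~$\mathsf{yes}$. The second runs~$\cH'$ and may move from
a final state to an accepting sink that reads the rest of the input.
The number of accepting runs of~$\cV$ on any word is at most one plus
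the total number of runs of~$\cH'$, so $\cV$ is boundedly ambiguous. It
is built in primitive recursive time.

If $\cM$ accepts, then $p$ contains $\mathsf{yes}$ and has no prefix
accepted by~$\cH$, so $\cV$ rejects~$p$. Otherwise, $p$ does not
contain~$\mathsf{yes}$. Any word that does contain it then has a
shortest prefix that is not a prefix of~$p$. This prefix has length at
most $|p|+1$ and is accepted by~$\cH'$. Hence $\cV$ is universal if and
only if $\cM$ rejects.
\end{proof}

\end{document}
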